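\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The spectral gap in class averaging]{The class averaging problem in cryo-electron microscopy: a short proof of the spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hadani and Singer explained the correctness and the stability of the intrinsic classification algorithm of cryo-electron microscopy by determining the spectrum and the spectral gap of the localized parallel transport operator on the sphere. We give a short, self-contained proof of their results, over the full range of the localization parameter. Each eigenvalue is a combination of two entries in a column of a unitary matrix, and its derivative with respect to the area of the cap is a third entry. The Cauchy--Schwarz inequality then yields a differential inequality, and the gap follows by examining a single maximum point. No estimates for orthogonal polynomials, trace bounds or machine computations are used.
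\end{abstract}

\maketitle

\section{Introduction}

Cryo-electron microscopy (cryo-EM) seeks to recover the shape of a molecule from many noisy planar projections whose directions are unknown. A single image is too noisy to be of much use, so one first groups images taken from nearly the same direction, aligns them, and averages. This paper concerns the spectral theorem on which one method of grouping rests.

\subsection{Mathematical model}

A position of the microscope is a positively oriented orthonormal frame $x$ in $\mathbb{R}^3$. Its last vector $\pi(x)$ is the viewing direction, and the other two are the coordinate axes of the image. When $\pi(x)$ and $\pi(y)$ are close, the planar rotation that best aligns the two images is modeled by the rotation $T(x,y)$ that compares the frames after parallel transport on the sphere.

\subsection{Class averaging}

The intrinsic classification algorithm of Singer, Zhao, Shkolnisky and Hadani \cite{SZSH} arranges the aligning rotations of similar images in a Hermitian matrix. It estimates the angles between viewing directions from the three leading eigenvectors. The continuous model of this matrix is the \emph{localized parallel transport operator} $T_h$, where $h\in[0,2]$ measures the size of the spherical cap within which images are compared.

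\subsection{Main results}

We reprove Theorems 3--6 of Hadani and Singer \cite{HS}. These describe the eigenvalues $\lambda_n(h)$ of $T_h$ and establish two properties.

\begin{itemize}
\item \textbf{Stability:} the largest eigenvalue is $\lambda_1(h)$ for every $h$, and for $h\le 1/2$ the next one is $\lambda_2(h)$.
\item \textbf{Admissibility:} the leading eigenspace is canonically isometric to $\mathbb{C}^3$ and determines the angles between viewing directions.
\end{itemize}

The difficulty lies in stability, which asks for an inequality between oscillating polynomials that holds in all degrees at once. In \cite{HS} the eigenvalues are extracted from a generating function, and the comparison has three parts. Small caps are handled through the zeros and extrema of Legendre polynomials and Bernstein's inequality. For the remaining caps, high degrees are handled through the trace of $T_h^2$. The degrees below a threshold, which is not made explicit, are left to direct verification. Fan, Gao and Zhao \cite{FGZ} simplified the computation of the eigenvalues by using Wigner matrices, and extended the theory to higher frequencies. Their treatment of the gap follows the plan of \cite{HS}, adapted to Jacobi polynomials.

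We take the use of Wigner matrices from \cite{FGZ} and replace the three-part comparison by one inequality. With $\mu_n(s)=\lambda_n(2s)$ and $N=n(n+1)$, it reads
\begin{equation*}
\mu_n(s)^2\le\Big(\frac{s(1-s)}{N}+\frac{s^2}{N^2}\Big)\big(1-\mu_n'(s)^2\big),\qquad 0\le s\le 1 .
\end{equation*}
It says that a curve $\mu_n$ of high degree cannot be both large and steep, as it would have to be in order to overtake $\mu_1$ or $\mu_2$. Small and large caps are treated together. The only comparison made separately is $\lambda_3<\lambda_2$, which takes one line.

The ingredients are classical. The differential relations between entries of a Wigner matrix belong to the standard theory \cite[Chapter III]{V}, as does the idea of bounding special functions by unitarity. A scalar relative of our inequality is the bound $P_n^2+(1-z^2)P_n'^2/N\le1$ for Legendre polynomials \cite[\S7.3]{Sz}. To our knowledge, the inequality for $\mu_n$ and its use for the gap are new. The only results we quote are textbook facts about the group $SO(3)$.

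\subsection{Structure of the paper}

\begin{itemize}
\item Section \ref{prelim_sec} defines $T_h$ and states the three theorems.
\item Section \ref{spectral_sec} diagonalizes $T_h$, proving Theorem \ref{spectral_thm}.
\item Appendix \ref{proofs_sec} proves the gap (Theorem \ref{gap_thm}) and admissibility (Theorem \ref{char_thm}).
\end{itemize}

\section{Preliminaries and main results}\label{prelim_sec}

\subsection{Setup}

Let $e_1,e_2,e_3$ be the standard basis of $\mathbb{R}^3$ and $(\cdot,\cdot)$ the Euclidean product. Hermitian products $\langle\cdot,\cdot\rangle$ are linear in the first argument. We identify the frame manifold with $X=SO(3)$, so that $\pi(x)=xe_3$, and put $\mathcal{H}=L^2(X)$ for the Haar probability measure.

Write $k_\beta$ and $r_\theta$ for the rotations by $\beta$ about $e_3$ and by $\theta$ about $e_2$. Given $x\in X$, the Euler angles centered at $x$ and the Haar measure are
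\begin{equation}\label{euler_eq}
y=xk_\beta r_\theta k_\gamma,\qquad
dy=\frac{\sin\theta}{2}\,d\theta\,\frac{d\beta}{2\pi}\,\frac{d\gamma}{2\pi},
\end{equation}
with $\theta\in[0,\pi]$ and $\beta,\gamma\in[0,2\pi)$. In these coordinates $(\pi(x),\pi(y))=\cos\theta$.

\subsection{The transport data}

Suppose $\pi(x)\ne\pm\pi(y)$. Parallel transport along the shortest arc from $\pi(y)$ to $\pi(x)$ is the rotation $t$ that carries $\pi(y)$ to $\pi(x)$ about the axis perpendicular to both. Thus $ty=xk_\omega$ for some angle $\omega$, and one sets $T(x,y)=e^{i\omega}$. In the coordinates (\ref{euler_eq}) we have $t=(xk_\beta)r_{-\theta}(xk_\beta)^{-1}$, so $ty=xk_{\beta+\gamma}$ and
\begin{equation}\label{transport_eq}
T(x,xk_\beta r_\theta k_\gamma)=e^{i(\beta+\gamma)} .
\end{equation}

\subsection{The localized parallel transport operator}

For $a\in[0,\pi]$ and $h=1-\cos a$, define
\begin{equation*}
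(T_hF)(x)=\int_{(\pi(x),\pi(y))>\cos a}T(x,y)F(y)\,dy,\qquad F\in\mathcal{H}.
\end{equation*}
The kernel is bounded and $T(y,x)=\overline{T(x,y)}$. Hence $T_h$ is compact and self-adjoint, and its spectrum is discrete away from $0$. Since $T_0=0$, we assume $h>0$.

\subsection{Spectral properties}

For $n\ge1$, put
\begin{equation}\label{f_eq}
f_n(s)=\sum_{j=0}^{n-1}(-1)^j\binom{n+1}{j}\binom{n-1}{j}s^j(1-s)^{n-j},
\qquad \mu_n(s)=\int_0^sf_n .
\end{equation}

\begin{theorem}\label{spectral_thm}
There are mutually orthogonal subspaces $\mathcal{H}_{n,-1}\subset\mathcal{H}$, $n\ge1$, of dimension $2n+1$, with the following property. For every $h\in(0,2]$, the operator $T_h$ acts on $\mathcal{H}_{n,-1}$ as the scalar $\lambda_n(h)=\mu_n(h/2)$, and it vanishes on the orthogonal complement of their sum. The function $\lambda_n$ is a polynomial of degree $n+1$, and as $h\to0$,
\begin{equation*}
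\lambda_n(h)=\frac h2-\frac{1+(n+2)(n-1)}{8}h^2+O(h^3).
\end{equation*}
\end{theorem}

Section \ref{spectral_sec} contains the proof. The first three cases of (\ref{f_eq}) are
\begin{equation}\label{first_eq}
\begin{aligned}
f_1&=1-s, & \lambda_1&=\tfrac12h-\tfrac18h^2,\\
f_2&=(1-s)(1-4s), & \lambda_2&=\tfrac12h-\tfrac58h^2+\tfrac16h^3,\\
f_3&=(1-s)(1-10s+15s^2),\quad & \lambda_3&=\tfrac12h-\tfrac{11}8h^2+\tfrac{25}{24}h^3-\tfrac{15}{64}h^4 .
\end{aligned}
\end{equation}

The multiplicity $2n+1$ in \cite[Theorem 3]{HS} has to be understood as in Theorem \ref{spectral_thm}, because multiplicities add where eigenvalue curves meet: for instance, $\lambda_2(4/3)=\lambda_3(4/3)=-4/81$. The $\lambda_n$ are distinct nonzero polynomials, so outside a countable set of $h$ every $\mathcal{H}_{n,-1}$ is a full eigenspace.

\subsubsection{Spectral gap}

No such meeting occurs at the top of the spectrum.

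\begin{theorem}\label{gap_thm}
For every $h\in(0,2]$ and $n\ge2$ we have $|\lambda_n(h)|<\lambda_1(h)$. Thus $\lambda_1(h)$ is the largest eigenvalue of $T_h$, and its multiplicity is exactly three. For every $h\in(0,1/2]$ the second largest eigenvalue is $\lambda_2(h)$, of multiplicity exactly five, and the gap is
\begin{equation*}
G(h)=\lambda_1(h)-\lambda_2(h)=\tfrac12h^2-\tfrac16h^3 .
\end{equation*}
\end{theorem}

The proof is in Appendix \ref{proofs_sec}.

\subsection{Main algebraic structure}

Let $\mathbb{W}$ be the eigenspace of the largest eigenvalue of $T_h$. A frame $x$ determines two vectors.

\begin{itemize}
\item \textbf{Extrinsic:} the vector $\delta_x=x(e_1-ie_2)\in\mathbb{C}^3$.
\item \textbf{Intrinsic:} the vector $\varphi_x\in\mathbb{W}$ such that $\langle F,\varphi_x\rangle=\sqrt{2/3}\,F(x)$ for all $F\in\mathbb{W}$.
\end{itemize}

Define $\tau:\mathbb{C}^3\to\mathcal{H}$ by $(\tau w)(x)=\sqrt{3/2}\,\langle w,\delta_x\rangle$.

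\begin{theorem}\label{char_thm}
For every $h\in(0,2]$, the map $\tau$ is an isometry of $\mathbb{C}^3$ onto $\mathbb{W}$. For all $x,y\in X$ we have $\tau\delta_x=\varphi_x$ and
\begin{equation*}
(\pi(x),\pi(y))=|\langle\varphi_x,\varphi_y\rangle|-1 .
\end{equation*}
\end{theorem}

This combines Theorems 5 and 6 of \cite{HS}. It too is proved in Appendix \ref{proofs_sec}.

\section{Spectral analysis of the localized parallel transport operator}\label{spectral_sec}

\subsection{Isotypic decomposition}

We recall the irreducible unitary representations $(\rho_n,U_n)$, $n\ge0$, of $SO(3)$; see \cite[Chapter III]{V}. The space $U_n$ consists of the homogeneous polynomials of degree $2n$ in $\xi,\eta$, with orthonormal basis
\begin{equation*}
v_m=\frac{\xi^{n+m}\eta^{n-m}}{\sqrt{(n+m)!\,(n-m)!}},\qquad -n\le m\le n .
\end{equation*}
We have $\rho_n(k_\beta)v_m=e^{-im\beta}v_m$, and $\rho_n(r_\theta)$ replaces $\xi$ and $\eta$ by
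\begin{equation}\label{pq_eq}
p=\xi\cos\tfrac\theta2+\eta\sin\tfrac\theta2,\qquad
q=-\xi\sin\tfrac\theta2+\eta\cos\tfrac\theta2 .
\end{equation}
For $v,w\in U_n$, let $F_{v,w}(x)=\langle\rho_n(x)v,w\rangle$. Schur's orthogonality relations give
\begin{equation}\label{schur_eq}
\|F_{v,w}\|^2=\frac{\|v\|^2\|w\|^2}{2n+1}.
\end{equation}
By the Peter--Weyl theorem, $\mathcal{H}$ is the orthogonal sum of the $(2n+1)$-dimensional spaces
\begin{equation*}
\mathcal{H}_{n,-m}=\{F_{v_m,w}:w\in U_n\},\qquad n\ge0,\quad |m|\le n .
\end{equation*}
The sign of the second index is chosen to agree with \cite{HS}.

\subsection{One column of the Wigner matrix}

Fix $n\ge1$ and expand
\begin{equation}\label{column_eq}
u=\rho_n(r_\theta)v_1=\frac{p^{n+1}q^{n-1}}{\sqrt{(n+1)!\,(n-1)!}}=\sum_{m=-n}^nd_m(\theta)v_m .
\end{equation}
The coefficients $d_m$ are real, and $\sum_md_m^2=1$ because $u$ is a unit vector. The entry $d_1$ is the coefficient of $\xi^{n+1}\eta^{n-1}$ in $p^{n+1}q^{n-1}$. This monomial arises by choosing $\eta$ from $j$ of the factors $p$ and $\xi$ from $j$ of the factors $q$. Summing over $j$ gives
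\begin{equation}\label{d1_eq}
d_1(\theta)=f_n\big(\sin^2\tfrac\theta2\big).
\end{equation}

\subsection{Proof of Theorem \ref{spectral_thm}}

The operator $\Pi=\frac1{2\pi}\int_0^{2\pi}e^{i\beta}\rho_n(k_\beta)\,d\beta$ is the orthogonal projection onto $\mathbb{C}v_1$ if $n\ge1$, and is zero if $n=0$. By (\ref{euler_eq}) and (\ref{transport_eq}),
\begin{equation*}
T_hF_{v,w}=F_{Bv,w},\qquad
B=\int_0^a\Pi\,\rho_n(r_\theta)\,\Pi\;\frac{\sin\theta}2\,d\theta .
\end{equation*}
For $n\ge1$ we have $\Pi\rho_n(r_\theta)\Pi=d_1(\theta)\Pi$. So $T_h$ vanishes on $\mathcal{H}_{n,-m}$ for $m\ne1$, and on $\mathcal{H}_{n,-1}$ it is the scalar
\begin{equation}\label{eigen_eq}
\lambda_n(h)=\int_0^ad_1(\theta)\,\frac{\sin\theta}2\,d\theta=\mu_n(h/2).
\end{equation}
The last equality is (\ref{d1_eq}) with the substitution $s=\sin^2(\theta/2)$.

Every term of $f_n$ has degree $n$ and a leading coefficient of sign $(-1)^n$, so $\deg\lambda_n=n+1$. The terms $j\le1$ give $f_n(s)=1-(n^2+n-1)s+O(s^2)$. Integrating up to $h/2$ yields the stated expansion, since $n^2+n-1=1+(n+2)(n-1)$. \qed

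\appendix

\section{Proofs}\label{proofs_sec}

\subsection{Proof of Theorem \ref{gap_thm}}

We work with $s=h/2\in[0,1]$ and put
\begin{equation*}
\epsilon_n(s)=\frac{s(1-s)}N+\frac{s^2}{N^2},\qquad N=n(n+1).
\end{equation*}
This quantity is nonincreasing in $n$ and is at most $s/N$. We use two lemmas, whose proofs occupy the next two subsections.

\begin{lemma}\label{ineq_lemma}
For every $n\ge1$ we have $\mu_n^2\le\epsilon_n\,(1-\mu_n'^{\,2})$ on $[0,1]$.
\end{lemma}

\begin{lemma}\label{comp_lemma}
Let $0<S\le1$ and $K>0$. Let $b$ be a real polynomial with $b(0)=0$ and $b'(0)=1$, such that $b'\ge0$ and $b''\ge-K$ on $[0,S]$. If $b>2K\epsilon_n$ on $(0,S]$, then $|\mu_n|<b$ on $(0,S]$.
\end{lemma}

\emph{The largest eigenvalue.} Take $b=\mu_1=s-s^2/2$, $S=1$ and $K=1$. For $n\ge2$ and $0<s\le1$,
\begin{equation*}
2\epsilon_n\le s/3<s/2\le b .
\end{equation*}
Lemma \ref{comp_lemma} gives $|\mu_n|<\mu_1$ on $(0,1]$.

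\emph{The second eigenvalue.} Take $b=\mu_2=s-\frac52s^2+\frac43s^3$, $S=1/4$ and $K=5$. On $[0,1/4]$ we have $b'=(1-s)(1-4s)\ge0$ and $b''=8s-5\ge-5$. For $n\ge4$ and $0<s\le1/4$,
\begin{equation*}
b-10\epsilon_n\ge b-10\epsilon_4=s\Big(\frac12-\frac{81}{40}s+\frac43s^2\Big)>0,
\end{equation*}
because the quadratic factor decreases on $[0,1/4]$ to the value $37/480$. Lemma \ref{comp_lemma} gives $\mu_n<\mu_2$ on $(0,1/4]$. The same inequality holds for $n=3$, since by (\ref{first_eq})
\begin{equation*}
\mu_2'-\mu_3'=3s(1-s)(2-5s)>0\qquad\text{on }(0,1/4].
\end{equation*}

By Theorem \ref{spectral_thm}, the only other point of the spectrum is $0$, and $\mu_1$ and $\mu_2$ are positive on the respective intervals. The formula for $G(h)$ is read off from (\ref{first_eq}). \qed

\subsection{Proof of Lemma \ref{ineq_lemma}}

We first evaluate the integral (\ref{eigen_eq}) in terms of the column (\ref{column_eq}). The derivation
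\begin{equation*}
D=\sin\theta\,(\eta\partial_\xi-\partial_\theta)+\tfrac12\cos\theta\,(\xi\partial_\xi-\eta\partial_\eta)
\end{equation*}
acts on the linear forms (\ref{pq_eq}) by $Dp=p/2$ and $Dq=-q/2$. Hence $Du=u$ by the Leibniz rule. We have $\eta\partial_\xi v_1=\sqrt N\,v_0$ and $\eta\partial_\xi v_0=\sqrt N\,v_{-1}$, while $\frac12(\xi\partial_\xi-\eta\partial_\eta)v_m=mv_m$. So the coefficients of $v_0$ and $v_{-1}$ in $Du=u$ read
\begin{equation*}
\sin\theta\,(\sqrt N\,d_1-d_0')=d_0,\qquad
\sin\theta\,(\sqrt N\,d_0-d_{-1}')=(1+\cos\theta)\,d_{-1},
\end{equation*}
where the primes denote derivatives in $\theta$. For $0<\theta<\pi$ these can be rewritten as
\begin{align*}
(\sin\theta\;d_0)'&=\sqrt N\,\sin\theta\;d_1-(1-\cos\theta)\,d_0,\\
\big((1-\cos\theta)\,d_{-1}\big)'&=\sqrt N\,(1-\cos\theta)\,d_0 .
\end{align*}
Divide the first equation by $2\sqrt N$ and the second by $2N$, add them, and integrate over $[0,a]$. With $s=\sin^2(a/2)$, equations (\ref{eigen_eq}) and (\ref{d1_eq}) give
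\begin{equation*}
\mu_n(s)=\sqrt{\frac{s(1-s)}N}\;d_0(a)+\frac sN\,d_{-1}(a),
\qquad \mu_n'(s)=f_n(s)=d_1(a).
\end{equation*}
By the Cauchy--Schwarz inequality and $\sum_md_m^2=1$,
\begin{equation*}
\mu_n^2\le\epsilon_n\,(d_0^2+d_{-1}^2)\le\epsilon_n\,(1-d_1^2)=\epsilon_n\,(1-\mu_n'^{\,2}),
\end{equation*}
as claimed. \qed

\subsection{Proof of Lemma \ref{comp_lemma}}

The hypotheses on $b$ give, for $s\in[0,S]$,
\begin{equation*}
1-b'(s)^2=-2\int_0^sb'b''\le2K\,b(s).
\end{equation*}
Let $\mu$ be $\mu_n$ or $-\mu_n$, and suppose that $\mu\ge b$ somewhere in $(0,S]$. Since $\mu-b$ vanishes at $0$, its maximum over $[0,S]$ is attained at some point $s>0$. Its value and its left derivative at that point are nonnegative, so $\mu(s)\ge b(s)>0$ and $\mu'(s)\ge b'(s)\ge0$. At this point Lemma \ref{ineq_lemma} yields
\begin{equation*}
b^2\le\mu^2\le\epsilon_n(1-\mu'^{\,2})\le\epsilon_n(1-b'^{\,2})\le2K\epsilon_n\,b<b^2,
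\end{equation*}
a contradiction. \qed

\subsection{Proof of Theorem \ref{char_thm}}

By Theorem \ref{gap_thm}, $\mathbb{W}=\mathcal{H}_{1,-1}$. As in \cite{HS}, we identify this space through the standard representation. The representation $U_1$ is unitarily equivalent to $\mathbb{C}^3$. Since $k_\beta(e_1+ie_2)=e^{-i\beta}(e_1+ie_2)$, we may choose the equivalence so that $v_1$ corresponds to $(e_1+ie_2)/\sqrt2$. Then
\begin{equation*}
(\tau w)(x)=\sqrt{3/2}\,\langle x(e_1+ie_2),\overline w\rangle=\sqrt3\,F_{v_1,\overline w}(x).
\end{equation*}
Hence $\tau$ maps $\mathbb{C}^3$ onto $\mathbb{W}$, and it is an isometry by (\ref{schur_eq}). For every $w\in\mathbb{C}^3$,
\begin{equation*}
\langle\tau w,\tau\delta_x\rangle=\langle w,\delta_x\rangle=\sqrt{2/3}\,(\tau w)(x),
\end{equation*}
which says that $\tau\delta_x=\varphi_x$.

Finally, write $y=xk_\beta r_\theta k_\gamma$. The rotations $k_\beta$ and $k_\gamma$ multiply $e_1-ie_2$ by numbers of modulus one. Therefore
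\begin{equation*}
|\langle\varphi_x,\varphi_y\rangle|=|\langle\delta_x,\delta_y\rangle|
=|\langle e_1-ie_2,\,r_\theta(e_1-ie_2)\rangle|=1+\cos\theta ,
\end{equation*}
and $\cos\theta=(\pi(x),\pi(y))$. \qed

\end{document}
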